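\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\allowdisplaybreaks[2]

\begin{document}

\title[A direct proof of scattering for the mass-critical Hartree equation]{A direct proof of global well-posedness and scattering for the mass-critical Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

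\begin{abstract}
We give a short proof of a theorem of Ma, Miao, Rosenzweig and Zheng: in dimensions $d\geq3$, every $L^2$ solution of the mass-critical Hartree equation is global and scatters, provided in the focusing case that its mass is below that of the ground state. The proof is a single continuity argument. It uses no concentration compactness, no bilinear Strichartz estimate and no induction on frequency. Its main new ingredient is an a priori interaction Morawetz estimate for the focusing equation, which follows from a virial identity with a large number of particles.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{NLH}
\begin{cases}
i\partial_tu+\Delta u=\mu F(u),\\
u(0)=u_0\in L^2(\R^d),
\end{cases}
\qquad F(u):=(V*|u|^2)u,\quad V(x):=|x|^{-2},
\end{equation}
in dimensions $d\geq3$, with $\mu=1$ (defocusing) or $\mu=-1$ (focusing). Its mass and energy are
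\[
M(u):=\|u\|_{L^2}^2,\qquad E(u):=\frac12\|\nabla u\|_{L^2}^2+\frac\mu4\cV(u),\qquad\text{where }\ \cV(u):=\int_{\R^d}(V*|u|^2)|u|^2\,dx.
\]
The equation is called mass-critical because the symmetry
\begin{equation}\label{scaling}
u(t,x)\mapsto u_\lambda(t,x):=\lambda^{d/2}u(\lambda^2t,\lambda x)
\end{equation}
leaves $M$ unchanged.

\begin{definition}[Solution]
A \emph{solution} on an interval is a function $u$ which lies in $C_tL^2_x\cap L^{2(d+2)/d}_{t,x}$ on each compact subinterval and satisfies, for all $t_0,t_1$ in the interval,
\[
u(t_1)=e^{i(t_1-t_0)\Delta}u(t_0)-i\mu\int_{t_0}^{t_1}e^{i(t_1-t)\Delta}F(u(t))\,dt.
\]
It is \emph{global} if the interval is $\R$.
\end{definition}

\begin{definition}[Scattering]
A solution \emph{scatters forward in time} if it exists for all large $t$ and $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to+\infty$. Backward scattering is defined in the same way.
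\end{definition}

The local theory is due to Miao, Xu and Zhao. We write $S(J):=L^6_tL^{6d/(3d-2)}_x(J\times\R^d)$.

\begin{theorem}[Local well-posedness, {\cite{MXZ-JPDE}, \cite[Theorem 1.1]{MXZ-JMPA}}]\label{lwp}
For each $u_0\in L^2$, problem \eqref{NLH} has a unique solution $u$ with maximal lifespan $(T_-,T_+)\ni0$. Its mass is constant, and the following hold.
\begin{enumerate}
\item If $\|u\|_{S([0,T_+))}<\infty$, then $T_+=\infty$ and $u$ scatters forward in time.
\item If $u_0^{(k)}\to u_0$ in $L^2$ and $J\subset(T_-,T_+)$ is a compact interval, then the corresponding solutions exist on $J$ for large $k$ and converge to $u$ in $S(J)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{regularity}
In \cite{MXZ-JMPA}, solutions are defined with $S$ in place of $L^{2(d+2)/d}_{t,x}$. The two classes coincide, by interpolation in one direction, and in the other by the Strichartz estimates and the Hardy--Littlewood--Sobolev bound
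\[
\|(V*(f_1f_2))f_3\|_{L^2_tL^{2d/(d+2)}_x}\lesssim\|f_1\|_S\|f_2\|_S\|f_3\|_S.
\]
The same bound, applied to derivatives of $u$ on intervals where $\|u\|_S$ is small, gives the usual persistence of regularity: if $u_0\in H^\infty:=\bigcap_kH^k$, then $u\in C_tH^\infty_x$ on all of $(T_-,T_+)$. We call such solutions \emph{smooth}.
\end{remark}

In the focusing case, let $Q$ be a ground state, that is, a positive radial solution of
\begin{equation}\label{groundstate}
\Delta Q-Q+F(Q)=0
\end{equation}
which minimizes $\|f\|_{H^1}^4/\cV(f)$; see \cite{MXZ-CM,MVS}. The solution $e^{it}Q$ does not scatter, so the best one can hope for is scattering below the mass $M(Q)$.

For radial data, Miao, Xu and Zhao \cite{MXZ-JMPA} proved scattering in the defocusing case and below $M(Q)$ in the focusing case. Without symmetry, Chae, Cho and Lee \cite{CCL} obtained global solutions of the defocusing equation in $H^s$ for a range of $s<1$. The general case was settled by Ma, Miao, Rosenzweig and Zheng, and the purpose of this paper is to give a simpler proof of their result.

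\begin{theorem}[\cite{MMRZ}]\label{main}
Let $d\geq3$ and $u_0\in L^2(\R^d)$. Assume either that $\mu=1$, or that $\mu=-1$ and $M(u_0)<M(Q)$. Then the solution of \eqref{NLH} is global and scatters both forward and backward in time.
\end{theorem}

\begin{remark}
Apart from Theorem \ref{lwp} and textbook harmonic analysis, we quote only the endpoint Strichartz estimate and the sharp Gagliardo--Nirenberg inequality. Nothing from \cite{MMRZ} is used.
\end{remark}

\begin{remark}
We prove that $\|u\|_{S(\R)}<\infty$. It is remarked in \cite{MMRZ} that the compactness method also bounds the spacetime norm by a function of the mass alone. That uniformity is not part of Theorem \ref{main}, and we do not address it.
\end{remark}

\subsection{Outline of the proof}
The proof in \cite{MMRZ} follows Dodson's strategy for the mass-critical NLS \cite{Dodson-JAMS,Dodson-Adv}. One passes to an almost periodic minimal counterexample and proves a long-time Strichartz estimate for it, using $U^2_\Delta$ spaces and nonlocal bilinear estimates. Two scenarios are then excluded, one by additional regularity and the other by a Morawetz estimate whose weight follows a smoothed version of the frequency scale of the solution.

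We work instead with the given solution. Let $I:L^2\to H^1$ be the multiplier of the $I$-method \cite{CKSTT02} at regularity zero. After rescaling, $\|\nabla Iu_0\|_{L^2}$ is as small as we like, and $w:=Iu$ solves the Hartree equation with an error $\cN$. We show that on any interval $[0,T]$, for small $\eps$,
\begin{equation}\label{scheme}
\|\nabla w(0)\|_{L^2}+\|\cN\|_{L^1_tH^1_x}\leq\eps\quad\Longrightarrow\quad\|\cN\|_{L^1_tH^1_x}\lesssim\eps^{3/2}.
\end{equation}
Global existence follows by continuity in $T$. Scattering then follows from global existence through the pseudoconformal symmetry, a known device; see \cite{BC,Tao}.

The closest precedent for this scheme is Wang's recent proof \cite{Wang} of Dodson's theorem for the defocusing cubic NLS on $\R^2$. It also controls a modified energy at regularity zero by virial identities, avoids profile decompositions, and ends with the pseudoconformal symmetry. It assumes a nonnegative potential energy. Above the critical regularity, the $I$-method was combined with long-time estimates in \cite{Dodson-CJM,SZ}. Our proof of \eqref{scheme} has two parts.

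\subsubsection{Interaction Morawetz estimates}
We need the interaction Morawetz estimate of \cite{CKSTT04} for $w$. Applying it to $Iu$ rather than to $u$ is an idea found in \cite{CGT} and, for Hartree equations, in \cite{MXZ-AIHP}. In the focusing case, however, the potential term has the wrong sign. To deal with it we take $n+1$ particles and use the standard deviation of their positions as the weight. Such weights were pointed out by Hassell, Tao and Wunsch \cite{HTW} for the free equation, and a four-particle estimate was proved in \cite{CHVZ} for defocusing equations on the line.

The new observation is that for large $n$ this virial identity is coercive below the ground state (Lemma \ref{coercive}). Seen from one particle, the weight is nearly quadratic on a ball about $\sqrt n$ times larger than the cloud formed by the others. On that ball the sharp Gagliardo--Nirenberg inequality applies, as in \cite{Dodson-Adv}. By symmetry among the particles, the errors are smaller than the main term by a factor $1/n$. Thus the particles themselves select the center and the scale of the weight, and there are no parameters to follow in time.

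\subsubsection{High frequencies}
As in the bilinear virial identities of \cite{PV}, the kinetic term in the two-particle identity controls the interaction between low and high frequencies. With this information, one application of the endpoint Strichartz estimate bounds the high frequencies of $u$ uniformly in $T$. This bound takes the place of the long-time Strichartz estimate, and it gives \eqref{scheme}.

\medskip
Section \ref{preli} collects the tools. Section \ref{morsec} proves the Morawetz estimates, Section \ref{highsec} proves \eqref{scheme}, and Section \ref{finalsec} completes the proof of Theorem \ref{main}.

\section{Preliminaries}\label{preli}

\subsection{Notation}
Fix $M_0>0$, with $M_0<M(Q)$ if $\mu=-1$. The constants in $\lesssim$ may depend on $d$, $\mu$ and $M_0$, but never on a time interval. A constant written $C_d$ depends only on $d$. We abbreviate $\|f\|_p:=\|f\|_{L^p(\R^d)}$ and set
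\[
2^*:=\frac{2d}{d-2},\qquad\sigma:=\frac{d-3}2.
\]

Let $\varphi$ be smooth and radial, with $0\leq\varphi\leq1$, $\varphi=1$ on $\{|\xi|\leq1\}$ and $\varphi=0$ on $\{|\xi|\geq2\}$. The operator $P_{\leq N}$ has symbol $\varphi(\xi/N)$, and we put $P_{>N}:=1-P_{\leq N}$ and $P_N:=P_{\leq N}-P_{\leq N/2}$. The operator $I$ has a smooth radial symbol $m$ with
\[
0<m\leq1,\qquad m(\xi)=1\ \text{ for }|\xi|\leq1,\qquad m(\xi)=|\xi|^{-1}\ \text{ for }|\xi|\geq2.
\]
We use that $\widehat V$ is a constant multiple of $|\xi|^{2-d}$, and we use Hardy's inequality in the form
\begin{equation}\label{hardy}
\int_{\R^d}\frac{|f(x)|^2}{|x-y|^2}\,dx\leq4\|\nabla f\|_2^2,\qquad y\in\R^d.
\end{equation}

\subsection{Ground state}
\begin{proposition}[Sharp Gagliardo--Nirenberg inequality, \cite{MXZ-CM,MVS}]
For $f\in H^1(\R^d)$,
\begin{equation}\label{GN}
\cV(f)\leq2\,\frac{M(f)}{M(Q)}\,\|\nabla f\|_2^2.
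\end{equation}
\end{proposition}

This restates the minimality of $Q$. Indeed, the minimum of $\|f\|_{H^1}^4/\cV(f)$ over dilations of $f$ is $4M(f)\|\nabla f\|_2^2/\cV(f)$, and it is attained when $\|\nabla f\|_2^2=M(f)$. Hence $\|\nabla Q\|_2^2=M(Q)$, and \eqref{groundstate} gives $\cV(Q)=2M(Q)$. For either sign of $\mu$, it follows from \eqref{GN} that
\begin{equation}\label{Ecoercive}
E(f)\sim\|\nabla f\|_2^2\qquad\text{whenever }M(f)\leq M_0.
\end{equation}

\subsection{Lorentz spaces and nonlinear estimates}
Let $Y$ be the Lorentz space $L^{2^*,2}(\R^d)$, and let $Y'=L^{\frac{2d}{d+2},2}(\R^d)$ be its dual. We have $L^2\cap L^\infty\subset Y\subset L^{2^*}$ and $L^{\frac{2d}{d+2}}\subset Y'$.

\begin{lemma}[Endpoint Strichartz estimate, {\cite[Theorem 10.1]{KT}}]\label{strichartz}
On any interval $[0,T]$,
\[
\|v\|_{L^2_tY}\lesssim\|v(0)\|_2+\|(i\partial_t+\Delta)v\|_{L^2_tY'}.
\]
\end{lemma}

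Define the symmetric quantity
\[
B(f,g):=\Big(\iint\frac{|f(x)|^2|g(y)|^2}{|x-y|^2}\,dx\,dy\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\int\big|(V*(f_1f_2))f_3f_4\big|\,dx\leq B(f_1,f_3)B(f_2,f_4).
\end{equation}

\begin{lemma}\label{trilinear}
We have $B(f,g)\lesssim\|f\|_Y\|g\|_2$ and $\|(V*|f|^2)g\|_{Y'}\lesssim\|f\|_2B(f,g)$. Moreover, for any ordering $(i,j,k)$ of $(1,2,3)$,
\[
\|(V*(f_1f_2))f_3\|_2\lesssim\|f_i\|_2\|f_j\|_Y\|f_k\|_Y.
\]
\end{lemma}

\begin{proof}
Since $|x|^{-1}\in L^{d,\infty}$, H\"older's inequality in Lorentz spaces \cite{ONeil} gives $\||\cdot-y|^{-1}f\|_2\lesssim\|f\|_Y$. This proves the first bound. The other two follow from it and \eqref{CS} by duality.
\end{proof}

\section{Interaction Morawetz estimates}\label{morsec}

This section is about approximate solutions of finite energy. Its goal is the following statement.

\begin{proposition}\label{morawetz}
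Let $w,\cN\in C([0,T];H^\infty)$ satisfy $(i\partial_t+\Delta)w=\mu F(w)+\cN$, and assume
\begin{equation}\label{hyp}
\sup_{0\leq t\leq T}M(w(t))\leq M_0,\qquad\|\nabla w(0)\|_2+\|\cN\|_{L^1_tH^1_x}\leq\eps\leq1.
\end{equation}
Put $G(t,x,y):=(\nabla_x-\nabla_y)\big(w(t,x)w(t,y)\big)$. Then
\begin{gather}
\|\nabla w\|_{L^\infty_tL^2_x}\lesssim\eps,\label{energy}\\
\big\||w|^2\big\|_{L^2_t\dot H^{-\sigma}_x}^2\lesssim\eps,\label{density}\\
\int_0^T\!\!\iint\frac{|G(t,x,y)|^2}{r^2+|x-y|^2}\,dx\,dy\,dt\lesssim\frac\eps r\qquad\text{for all }r>0.\label{smoothing}
\end{gather}
\end{proposition}

The bound \eqref{energy} is immediate. By \eqref{CS} and \eqref{hardy},
\[
\Big|\frac d{dt}E(w)\Big|=\Big|\operatorname{Im}\int\overline{(-\Delta w+\mu F(w))}\,\cN\,dx\Big|\lesssim\|\nabla w\|_2\|\nabla\cN\|_2.
\]
Thus \eqref{Ecoercive} gives $\|\nabla w\|_{L^\infty_tL^2_x}^2\lesssim\eps^2+\eps\|\nabla w\|_{L^\infty_tL^2_x}$, as required. In the rest of the section we write $\rho:=|w|^2$ and usually suppress $t$.

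\subsection{The virial identity}
For an integer $n\geq1$ and $s>0$, define on $(\R^d)^{n+1}$
\[
a(x_0,\dots,x_n):=\Big(s^2+\frac1n\sum_{0\leq i<j\leq n}|x_i-x_j|^2\Big)^{1/2}.
\]
This function is smooth, convex and symmetric in the $n+1$ points. Its derivatives of positive order are bounded, and $|\nabla a|\leq\sqrt2$. The usual identities for the variance give
\begin{equation}\label{variance}
a^2=s^2+\frac{n+1}n\min_{z\in\R^d}\sum_{j=0}^n|x_j-z|^2.
\end{equation}
They also show that $a=\phi(x_0)$, where
\begin{equation}\label{phi}
\phi(x):=(R^2+|x-\bar x|^2)^{1/2},\qquad\bar x:=\frac1n\sum_{j=1}^nx_j,\qquad R^2:=s^2+\frac{n+1}n\sum_{j=1}^n|x_j-\bar x|^2.
\end{equation}
Thus $\phi$, $\bar x$ and $R$ depend on $x_1,\dots,x_n$. These variables will be integrated against
\[
d\nu:=\rho(x_1)\cdots\rho(x_n)\,dx_1\cdots dx_n.
\]

\begin{lemma}[Properties of $\phi$]
We have
\begin{gather}
\nabla^2\phi\geq R^2\phi^{-3}\,\mathrm{Id},\qquad
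-\Delta^2\phi=\frac{(d-1)(d-3)}{\phi^3}+\frac{6(d-3)R^2}{\phi^5}+\frac{15R^4}{\phi^7}\geq0,\label{phider}\\
0\leq k(x,y):=\frac{(\nabla\phi(x)-\nabla\phi(y))\cdot(x-y)}{|x-y|^2}\leq\frac2{\phi(x)+\phi(y)}.\label{kernel}
\end{gather}
\end{lemma}

\begin{proof}
The first line follows by differentiation. For the second, the vectors $(R,x-\bar x)$ and $(R,y-\bar x)$ in $\R^{1+d}$ have lengths $p=\phi(x)$ and $q=\phi(y)$. If $\omega$ is the angle between them, the numerator of $k$ is $(p+q)(1-\cos\omega)$, and the denominator is
\[
\tfrac12(p+q)^2(1-\cos\omega)+\tfrac12(p-q)^2(1+\cos\omega).\qedhere
\]
\end{proof}

Let $U:=w(x_0)\cdots w(x_n)$. Define the kinetic and potential terms
\begin{align*}
\cK_{n,s}&:=\int_{(\R^d)^{n+1}}\Big(4\nabla^2a(\nabla U,\nabla\overline U)-(\Delta^2a)|U|^2\Big),\\
\cP_{n,s}&:=2(n+1)\int\!\!\iint k(x,y)\frac{\rho(x)\rho(y)}{|x-y|^2}\,dx\,dy\,d\nu\geq0.
\end{align*}

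\begin{lemma}\label{virial}
Uniformly in $s>0$, we have $\int_0^T(\cK_{n,s}+\mu\cP_{n,s})\,dt\lesssim_n\eps$.
\end{lemma}

\begin{proof}
The product $U$ solves $(i\partial_t+\Delta)U=\mu\mathcal WU+\mathcal E$, where $\mathcal W:=\sum_{j=0}^n(V*\rho)(x_j)$ is real. Since $\|w\|_{H^1}\lesssim1$, we have $\|\mathcal E\|_{H^1}\lesssim_n\|\cN\|_{H^1}$. The local momentum identity gives
\[
\frac d{dt}\,2\operatorname{Im}\int\overline U\,\nabla a\cdot\nabla U
=\cK_{n,s}-2\mu\int\nabla a\cdot\nabla\mathcal W\,|U|^2+2\operatorname{Re}\int\nabla a\cdot(\overline{\mathcal E}\nabla U-\overline U\nabla\mathcal E).
\]
By \eqref{energy}, the quantity being differentiated is $O_n(\eps)$. The last term is $O_n(\|\cN\|_{H^1})$. By the symmetry of $a$, the middle term equals
\[
4\mu(n+1)\int\!\!\iint\nabla\phi(x)\cdot\frac{x-y}{|x-y|^4}\,\rho(x)\rho(y)\,dx\,dy\,d\nu,
\]
where the integral is a principal value if $d=3$. Symmetrizing in $x$ and $y$ turns this into $\mu\cP_{n,s}$. Now integrate in time.
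\end{proof}

\subsection{Coercivity with many particles}
This subsection is needed only in the focusing case.

\begin{lemma}\label{coercive}
Let $M_0<M(Q)$. There is an integer $n\geq4$, depending only on $d$ and $M_0$, such that for all $s>0$ and at each time,
\[
\cK_{n,s}-\cP_{n,s}\geq\iint a^{-3}\rho(x_0)\,dx_0\,d\nu.
\]
\end{lemma}

\begin{proof}
Let $n\geq4$, $f:=|w|$ and $\delta:=1-M_0/M(Q)$. We compare every term with
\[
\cG:=\iint\frac{|x_1-x_2|^2}{|x_0-x_1|^2}\,a^{-3}\rho(x_0)\,dx_0\,d\nu.
\]
This is finite by \eqref{hardy}, since $|x_1-x_2|^2a^{-3}\leq n/s$. Exchanging $x_0$ and $x_2$ inverts the fraction and changes nothing else. Since $\tau+\tau^{-1}\geq2$ for $\tau>0$, it follows that
\begin{equation}\label{G1}
\iint a^{-3}\rho(x_0)\,dx_0\,d\nu\leq\cG.
\end{equation}

\emph{Step 1: reduction to one particle.} Since $a$ is convex, $\nabla^2a(\nabla U,\nabla\overline U)\geq\nabla^2a(\nabla|U|,\nabla|U|)$ almost everywhere. Let $\partial$ and $\partial'$ be coordinate derivatives in $x_i$ and $x_j$ respectively, with $i\neq j$. The product structure of $|U|$ gives $4\,\partial|U|\,\partial'|U|=\partial\partial'|U|^2$. After two integrations by parts, the $(i,j)$ block of $4\nabla^2a$ therefore contributes $\int(\Delta_{x_i}\Delta_{x_j}a)|U|^2$. This cancels the $(i,j)$ term of $-\Delta^2a=-\sum_{i,j}\Delta_{x_i}\Delta_{x_j}a$. The $n+1$ terms with $i=j$ are equal, so
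\begin{equation}\label{oneparticle}
\frac{\cK_{n,s}-\cP_{n,s}}{n+1}\geq\int D\,d\nu,
\end{equation}
where
\[
D:=\int\Big(4\nabla^2\phi(\nabla f,\nabla f)-(\Delta^2\phi)\rho\Big)dx-2\iint k(x,y)\frac{\rho(x)\rho(y)}{|x-y|^2}\,dx\,dy.
\]

\emph{Step 2: localization.} Fix $x_1,\dots,x_n$, and set
\[
\chi:=(R/\phi)^{3/2}\leq1,\qquad\Phi:=\big(R^2+|x-\bar x|^2+|y-\bar x|^2\big)^{1/2}.
\]
We have $\int\chi^2|\nabla f|^2=\|\nabla(\chi f)\|_2^2+\int\chi(\Delta\chi)\rho$ and $|\chi\Delta\chi|\leq C_dR\phi^{-3}$. By \eqref{phider}, the first integral in $D$ is thus at least
\[
\frac4R\|\nabla(\chi f)\|_2^2-C_d\int\phi^{-3}\rho\,dx.
\]
For the second integral, we claim that with an absolute constant $C$,
\[
k(x,y)\leq\frac{\chi(x)^2\chi(y)^2}R+C\,\frac{|x-\bar x|^2+|y-\bar x|^2}{\Phi^3}.
\]
Indeed, put $\tau:=(|x-\bar x|^2+|y-\bar x|^2)/R^2$. If $\tau\leq1$, use $k\leq1/R$ and $\chi(x)^2\chi(y)^2\geq1-\frac32\tau$. If $\tau\geq1$, use $k\leq2/\Phi$. Both bounds on $k$ come from \eqref{kernel}. Finally, \eqref{GN} gives $4\|\nabla(\chi f)\|_2^2-2\cV(\chi f)\geq4\delta\|\nabla(\chi f)\|_2^2$. Altogether,
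\begin{equation}\label{Dlower}
D\geq\frac{4\delta}R\|\nabla(\chi f)\|_2^2-C_d\int\phi^{-3}\rho\,dx-C_d\iint\frac{|y-\bar x|^2}{\Phi^3}\,\frac{\rho(x)\rho(y)}{|x-y|^2}\,dx\,dy.
\end{equation}

\emph{Step 3: averaging.} We integrate the three terms of \eqref{Dlower} against $d\nu$. For the first, note that $R^2\geq\frac1n\sum_{1\leq i<j\leq n}|x_i-x_j|^2$. Applying \eqref{hardy} with center $x_i$ to the term $(i,j)$, we get
\[
\frac4R\|\nabla(\chi f)\|_2^2=4R^2\|\nabla(\phi^{-3/2}f)\|_2^2\geq\frac1n\sum_{1\leq i<j\leq n}\int\frac{|x_i-x_j|^2}{|x_0-x_i|^2}\,a^{-3}\rho(x_0)\,dx_0.
\]
Each of the $\binom n2$ integrals on the right has $\nu$-integral $\cG$. So the first term contributes at least $\frac12\delta(n-1)\cG$.

The second term contributes at least $-C_d\cG$, by \eqref{G1}.

In the third term, $|y-\bar x|^2\leq\frac1n\sum_{j=1}^n|y-x_j|^2$, and $\Phi$ is symmetric in $x_1,\dots,x_n$. For an upper bound on its $\nu$-integral we may therefore replace $|y-\bar x|^2$ by $|y-x_2|^2$. Taking $z=\bar x$ in \eqref{variance} shows that $a(x,y,x_2,\dots,x_n)^2\leq2\Phi^2$. Hence
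\[
\int\!\!\iint\frac{|y-\bar x|^2}{\Phi^3}\frac{\rho(x)\rho(y)}{|x-y|^2}\,dx\,dy\,d\nu
\leq2^{3/2}\int\!\!\iint\frac{|y-x_2|^2}{|x-y|^2}\,\frac{\rho(x)\rho(y)}{a(x,y,x_2,\dots,x_n)^3}\,dx\,dy\,d\nu.
\]
The last integrand does not depend on $x_1$. Integrating out $x_1$ and renaming $(x,y)$ as $(x_0,x_1)$, we see that the right side equals $2^{3/2}M(w)\cG$.

We have shown that
\[
\int D\,d\nu\geq\Big(\frac{\delta(n-1)}2-C_d(1+M_0)\Big)\cG.
\]
Choose $n$ so that the bracket is at least $1$, and use \eqref{oneparticle} and \eqref{G1}.
\end{proof}

\subsection{Two particles}
We now finish the proof of Proposition \ref{morawetz}.

\begin{proof}[Proof of \eqref{density} and \eqref{smoothing}]
Let $X:=\int_0^T\|\rho\|_{\dot H^{-\sigma}}^2dt$. This is finite, since $\rho$ is bounded in $L^1\cap L^2$ and $0\leq\sigma<d/2$. When $n=1$ we have $R=s$ and $\bar x=x_1$. Writing $(x,y)$ for $(x_0,x_1)$, so that $\phi=(s^2+|x-y|^2)^{1/2}$, we find
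\begin{equation}\label{K1}
\cK_{1,s}=4\iint\Big(\nabla^2\phi(G,\overline G)-(\Delta^2\phi)\rho(x)\rho(y)\Big)dx\,dy.
\end{equation}
Both terms are nonnegative by \eqref{phider}. Let $s\to0$. If $d\geq4$, then $-\Delta^2\phi\to(d-1)(d-3)|x-y|^{-3}$ for $x\neq y$, which is a positive multiple of the kernel of $|\nabla|^{-2\sigma}$. If $d=3$, then $-\Delta^2\phi=15s^4\phi^{-7}$ is a positive multiple of an approximate identity. In both cases Fatou's lemma gives
\begin{equation}\label{XK}
X\lesssim K:=\sup_{s>0}\int_0^T\cK_{1,s}\,dt.
\end{equation}
We claim that $K\lesssim\eps$. If $\mu=1$, this follows from Lemma \ref{virial}, because $\cP_{1,s}\geq0$.

Let $\mu=-1$, and fix $n$ as in Lemma \ref{coercive}. Put
\[
\beta(x,r):=\int_{|y-x|\leq r}\rho(y)\,dy,\qquad b_j(x):=\sup_{r>0}\frac{\beta(x,r)^j}{r^3}\quad(j=1,n).
\]
Then
\begin{equation}\label{bbounds}
\int_0^T\!\!\int\rho\,b_1\,dx\,dt\lesssim X,\qquad\int_0^T\!\!\int\rho\,b_n\,dx\,dt\lesssim\eps.
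\end{equation}
The first bound follows from $b_1\leq|x|^{-3}*\rho$ if $d\geq4$, and from the $L^2$ maximal theorem if $d=3$. For the second, combine Lemmas \ref{virial} and \ref{coercive} and let $s\to0$ by monotone convergence. When $s=0$, we have $a\lesssim r$ whenever $x_1,\dots,x_n$ lie within distance $r$ of $x_0$, and so $b_n(x_0)\lesssim\int a^{-3}d\nu$.

We interpolate between these two bounds in the manner of Hedberg \cite{Hedberg}. Fix $x$ and a time at which $\rho\not\equiv0$. Set $\theta:=\frac1{n-1}$, $\beta_0:=(b_n/b_1)^\theta$ and $r_0:=(\beta_0/b_1)^{1/3}$. The definitions of $b_1$ and $b_n$ give
\[
\beta(x,r)\leq\beta_0\min\big\{(r/r_0)^3,(r/r_0)^{3/n}\big\}.
\]
Since $n\geq4$, it follows that
\[
(|\cdot|^{-j}*\rho)(x)=j\int_0^\infty\beta(x,r)\,\frac{dr}{r^{j+1}}\lesssim\beta_0r_0^{-j}\qquad(j=1,2).
\]
The product of these two bounds is $\beta_0^2r_0^{-3}=b_1^{1-\theta}b_n^\theta$. For two particles, \eqref{kernel} gives $k(x,y)\leq2/|x-x_1|$. Hence, by H\"older's inequality and \eqref{bbounds},
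\[
\int_0^T\cP_{1,s}\,dt\lesssim\int_0^T\!\!\int\rho\,(|\cdot|^{-1}*\rho)(|\cdot|^{-2}*\rho)\,dx\,dt\lesssim X^{1-\theta}\eps^\theta.
\]
Lemma \ref{virial} and \eqref{XK} now yield $X\lesssim K\lesssim\eps+X^{1-\theta}\eps^\theta$. As $X$ is finite, we get $X\lesssim\eps$ and then $K\lesssim\eps$.

The claim is proved, and with it \eqref{density}. By \eqref{K1} and \eqref{phider}, the claim also gives
\[
\int_0^T\!\!\iint\frac{|G|^2}{(s^2+|x-y|^2)^{3/2}}\,dx\,dy\,dt\lesssim\frac\eps{s^2}\qquad(s>0).
\]
Integrating over $s\in[r,\infty)$ yields \eqref{smoothing}.
\end{proof}

\section{High-frequency Strichartz estimate}\label{highsec}

In this section $u$ is a smooth solution of \eqref{NLH} on $[0,T]$ with $M(u)\leq M_0$, and all spacetime norms are over $[0,T]\times\R^d$. We set
\begin{equation}\label{wN}
w:=Iu,\qquad\cN:=\mu\big(IF(u)-F(Iu)\big).
\end{equation}
Then $(i\partial_t+\Delta)w=\mu F(w)+\cN$ and $M(w(t))\leq M_0$. Also $w,\cN\in C_tH^\infty_x$, by the Leibniz rule and \eqref{hardy}. \emph{We assume throughout the section that \eqref{hyp} holds}, so that Proposition \ref{morawetz} applies. Write
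\[
u_l:=P_{\leq1/16}u,\qquad u_h:=u-u_l,\qquad u_*:=P_{\leq1/64}u,\qquad W_l:=V*|u_l|^2,
\]
and let $\delta_zg(x):=g(x-z)-g(x)$. If $A$ is convolution with an integrable kernel $\kappa$, then
\begin{equation}\label{commutator}
[A,W]g(x)=\int\kappa(z)\,\delta_zW(x)\,g(x-z)\,dz.
\end{equation}

\begin{lemma}
At each time,
\begin{equation}\label{fixedtime}
\|u_h\|_2+\|u-u_*\|_2\lesssim\eps,\qquad\|u_l\|_{\frac{2d}{d-1}}+\|u_*\|_{\frac{2d}{d-1}}\lesssim\eps^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{low}
\|\nabla W_l\|_{L^2_t(L^{2d/3}_x\cap L^d_x)}+\|u_l\|_{L^4_tL^{2d}_x}^2\lesssim\eps^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{fixedtime} follow from \eqref{energy}, Plancherel's theorem and the embedding $\dot H^{1/2}\subset L^{2d/(d-1)}$.

Since $u_l=P_{\leq1/16}w$, we have $|u_l|^2\lesssim|\kappa|*|w|^2$, where $\kappa$ is the kernel of $P_{\leq1/16}$. The $\dot H^{-\sigma}$ norm is translation invariant. It is also monotone on nonnegative functions, because $|\nabla|^{-\sigma}$ preserves positivity. Hence $\||u_l|^2\|_{\dot H^{-\sigma}}\lesssim\||w|^2\|_{\dot H^{-\sigma}}$. The function $|u_l|^2$ has frequencies in the unit ball, so the Bernstein and Sobolev inequalities give
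\begin{gather*}
\|\nabla W_l\|_d\lesssim\|\nabla W_l\|_{2d/3}\lesssim\|\nabla W_l\|_{\dot H^\sigma}\sim\big\||u_l|^2\big\|_{\dot H^{-\sigma}},\\
\|u_l\|_{2d}^2=\big\||u_l|^2\big\|_d\lesssim\big\||u_l|^2\big\|_2\lesssim\big\||u_l|^2\big\|_{\dot H^{-\sigma}}.
\end{gather*}
Now \eqref{low} follows from \eqref{density}.
\end{proof}

\begin{proposition}\label{high}
If $\eps$ is sufficiently small in terms of $d$, $\mu$ and $M_0$, then $\|u_h\|_{L^2_tY}\lesssim\eps$.
\end{proposition}

\begin{proof}
Let $Z:=\|u_h\|_{L^2_tY}$, which is finite because $u$ is smooth. With $W:=V*|u|^2$,
\[
(i\partial_t+\Delta)u_h=\mu Wu_h-\mu[P_{\leq1/16},W]u.
\]
By Lemma \ref{trilinear} and \eqref{fixedtime}, $\|Wu_h\|_{Y'}\lesssim B(u,u_h)\lesssim B(u_*,u_h)+\eps\|u_h\|_Y$. So Lemma \ref{strichartz} gives
\begin{equation}\label{Z}
Z\lesssim\eps+\eps Z+\big\|[P_{\leq1/16},W]u\big\|_{L^2_tL^{2d/(d+2)}_x}+\|B(u_*,u_h)\|_{L^2_t}.
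\end{equation}

\emph{The commutator.} Write $W=W_l+V*g$ with $g:=|u|^2-|u_l|^2$. Since $|g|\leq(|u|+|u_l|)|u_h|$, we have $\|g\|_{d/(d-1)}\lesssim\|u_h\|_Y$. The function $\delta_zV$ lies in $L^{2d/5}$, and by scaling its norm there is $C_d|z|^{1/2}$. The Hardy--Littlewood--Sobolev and Young inequalities thus give
\[
\|V*g\|_d\lesssim\|u_h\|_Y,\qquad\|(\delta_zV)*g\|_{2d/3}\lesssim|z|^{1/2}\|u_h\|_Y.
\]
Together with \eqref{low}, this shows that
\[
\|\delta_zW\|_{L^2_t(L^{2d/3}_x\cap L^d_x)}\lesssim(1+|z|)(\eps^{1/2}+Z).
\]
In \eqref{commutator}, pair the $L^{2d/3}$ norm with $u_l\in L^{2d/(d-1)}$ and the $L^d$ norm with $u_h\in L^2$. By \eqref{fixedtime}, the commutator term in \eqref{Z} is $O(\eps+\eps^{1/2}Z)$.

\emph{Short distances.} Let $r\geq1$ be a parameter. By the H\"older and Young inequalities and \eqref{fixedtime}, the region $|x-y|\leq r$ contributes to $B(u_*,u_h)^2$ at most
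\[
\|V1_{|x|\leq r}\|_{2d/5}\,\|u_*\|_2\,\|u_*\|_{\frac{2d}{d-1}}\,\|u_h\|_{2^*}^2\lesssim(r\eps)^{1/2}\|u_h\|_Y^2.
\]

\emph{Long distances.} The function $u_h(x)u_*(y)$ is obtained from $G$ by a Fourier multiplier on $\R^{2d}$:
\[
\widehat{u_h}(\xi)\widehat{u_*}(\eta)=\Theta(\xi,\eta)\cdot\widehat G(\xi,\eta),\qquad
\Theta(\xi,\eta):=\frac{(1-\varphi(16\xi))\,\varphi(64\eta)}{i\,m(\xi)}\,\frac{\xi-\eta}{|\xi-\eta|^2}.
\]
On the support of $\Theta$ we have $|\xi-\eta|\sim1+|\xi|\sim1/m(\xi)$, so $\Theta$ and $\nabla\Theta$ are bounded. By Plancherel's theorem and the product rule, a multiplier with these properties and its adjoint are bounded on $L^2\big((r^2+|x-y|^2)\,dx\,dy\big)$, uniformly in $r\geq1$. By duality, the same is true for the reciprocal weight. Therefore \eqref{smoothing} gives
\[
\int_0^T\!\!\iint_{|x-y|\geq r}\frac{|u_h(x)u_*(y)|^2}{|x-y|^2}\,dx\,dy\,dt\lesssim\int_0^T\!\!\iint\frac{|G|^2}{r^2+|x-y|^2}\,dx\,dy\,dt\lesssim\frac\eps r.
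\]

Inserting the three estimates in \eqref{Z}, we obtain
\[
Z\lesssim\eps+(\eps/r)^{1/2}+\big(\eps^{1/2}+(r\eps)^{1/4}\big)Z.
\]
Take $r=\gamma/\eps$, where $\gamma>0$ is a small constant and $\eps\leq\gamma$. The last term is then absorbed by the left side.
\end{proof}

\begin{proposition}[Error estimate]\label{error}
For $\eps$ as in Proposition \ref{high}, we have $\|\cN\|_{L^1_tH^1_x}\lesssim\eps^{3/2}$.
\end{proposition}

\begin{proof}
Let $\Lambda(f_1,f_2,f_3):=(V*(f_1\overline{f_2}))f_3$. Then $\mu\cN$ is the sum of the eight terms
\begin{equation}\label{eight}
I\Lambda(f_1,f_2,f_3)-\Lambda(If_1,If_2,If_3),\qquad f_1,f_2,f_3\in\{u_l,u_h\}.
\end{equation}
By Mikhlin's theorem and real interpolation, the operators $I,\partial_1I,\dots,\partial_dI$ are bounded on $Y$ and on $L^p$ for $1<p<\infty$. By the product rule, a bound for $\Lambda$ in $L^2$ in terms of these norms therefore gives the same bound for \eqref{eight} in $H^1$.

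\emph{No factor $u_h$.} This term vanishes, since $u_l$ has frequencies $|\xi|\leq\frac18$ and $m=1$ on the unit ball.

\emph{At least two factors $u_h$.} By Lemma \ref{trilinear} and Proposition \ref{high}, these terms are bounded in $L^1_tH^1_x$ by a constant times $\|u\|_{L^\infty_tL^2_x}\|u_h\|_{L^2_tY}^2\lesssim\eps^2$.

\emph{One factor $u_h$, inside the convolution.} If $u_h$ is replaced by $P_{\leq1/4}u_h$, all frequencies in \eqref{eight} are at most $\frac34$, and the expression vanishes. So we may replace $u_h$ by $P_{>1/4}u_h$. The product inside the convolution then has frequencies $|\xi|\geq\frac18$, and we may replace $V$ by $P_{>1/16}V$. This kernel is integrable, since $\|P_NV\|_1=C_dN^{2-d}$. By the Young and H\"older inequalities, \eqref{low} and Proposition \ref{high}, these terms are bounded by a constant times
\[
\|u_l\|_{L^4_tL^{2d}_x}^2\|u_h\|_{L^2_tL^{2^*}_x}\lesssim\eps^{3/2}.
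\]

\emph{One factor $u_h$, outside the convolution.} This term is $[I,W_l]u_h$, and
\[
\partial_j[I,W_l]u_h=[\partial_jI,W_l]u_h-(\partial_jW_l)Iu_h.
\]
Let $A$ be $I$ or $\partial_jI$, and write $A=AP_{\leq1}+\sum_{N=2,4,\dots}AP_N$. The first piece has a Schwartz kernel, and the kernel $\kappa_N$ of $AP_N$ satisfies $\int|z||\kappa_N(z)|\,dz\lesssim N^{-1}$. Apply \eqref{commutator} to each piece, use $\|\delta_zW_l\|_d\leq|z|\|\nabla W_l\|_d$, and sum. We obtain
\[
\|[I,W_l]u_h\|_{L^1_tH^1_x}\lesssim\|\nabla W_l\|_{L^2_tL^d_x}\|u_h\|_{L^2_tL^{2^*}_x}\lesssim\eps^{3/2}.\qedhere
\]
\end{proof}

\section{Global well-posedness and scattering}\label{finalsec}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $M_0\geq M(u_0)$ as in Section \ref{preli}. Fix $\eps\in(0,1]$ so small that Propositions \ref{high} and \ref{error} apply, and that the latter gives $\|\cN\|_{L^1_tH^1_x}\leq\eps/4$.

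\emph{Step 1: an a priori bound.} Let $u$ be a smooth solution on $[0,T]$ with
\begin{equation}\label{data}
M(u(0))\leq M_0,\qquad\|\nabla Iu(0)\|_2\leq\eps/2,
\end{equation}
and define $\cN$ by \eqref{wN}. The function $T'\mapsto\|\cN\|_{L^1([0,T'];H^1)}$ is continuous and vanishes at $0$. Whenever it is at most $\eps/2$, the hypothesis \eqref{hyp} holds on $[0,T']$, and so it is at most $\eps/4$. Hence \eqref{hyp} holds on $[0,T]$. Proposition \ref{high} and Bernstein's inequality $\|u_l\|_Y\lesssim\|u\|_2$ now give $\|u\|_{L^2_tY}\lesssim(1+T)^{1/2}$. Interpolating with the mass, we get
\begin{equation}\label{apriori}
\|u\|_{S([0,T])}\lesssim(1+T)^{1/6}.
\end{equation}

\emph{Step 2: global existence.} Let $u$ be any maximal-lifespan solution with mass at most $M_0$ and $u(0)=u_0$. Under the scaling \eqref{scaling}, dominated convergence gives
\[
\|\nabla Iu_\lambda(0)\|_2^2\lesssim\int\min\{\lambda^2|\xi|^2,1\}\,|\widehat{u_0}(\xi)|^2\,d\xi\longrightarrow0\qquad(\lambda\to0).
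\]
So we may assume \eqref{data}. The data $P_{\leq N}u_0$ also satisfy \eqref{data}, and their solutions are smooth by Remark \ref{regularity}. By Step 1 and Theorem \ref{lwp}(2), $u$ satisfies \eqref{apriori} for every $T<T_+$. If $T_+$ were finite, this would contradict Theorem \ref{lwp}(1). Thus $T_+=\infty$. The symmetry $u(t)\mapsto\overline{u(-t)}$ gives $T_-=-\infty$. By time translation, every solution with mass at most $M_0$ extends to a global one.

\emph{Step 3: scattering.} For $t<0$, define the pseudoconformal transform
\[
v(t,x)=(\mathcal Cu)(t,x):=|t|^{-d/2}e^{i|x|^2/4t}\,u\Big(-\frac1t,\frac xt\Big).
\]
A change of variables shows that $\mathcal C$ preserves the mass, the $S$ norm and the $L^{2(d+2)/d}_{t,x}$ norm on corresponding intervals. It also preserves continuity in $L^2$. Direct computation gives
\[
(i\partial_t+\Delta)\mathcal Cu=t^{-2}\,\mathcal C\big((i\partial_t+\Delta)u\big),\qquad F(\mathcal Cu)=t^{-2}\,\mathcal C\big(F(u)\big).
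\]
The first identity holds in the sense of distributions, and the second uses that $V$ is homogeneous of degree $-2$. By Remark \ref{regularity} and Lemmas \ref{strichartz} and \ref{trilinear}, $F(u)$ is locally in $L^1_tL^2_x$, and hence so is $F(v)$. In this class the distributional and Duhamel forms of the equation are equivalent. So $v$ is a solution on $(-\infty,0)$ with $M(v)\leq M_0$.

By Step 2, $v$ extends to a global solution. In particular,
\[
\|u\|_{S([1,\infty))}=\|v\|_{S([-1,0))}<\infty.
\]
Theorem \ref{lwp}(1) shows that $u$ scatters forward in time. Time reversal gives backward scattering.
\end{proof}

\end{document}
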